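\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\calh}{\mathcal{H}}
\newcommand{\calj}{\mathcal{J}}
\newcommand{\cale}{\mathcal{E}}
\newcommand{\calr}{\mathcal{R}}
\newcommand{\frk}{\mathfrak{k}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\av}{\operatorname{av}}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}

\title[Dolbeault formal metrics on toric manifolds]{Geometrically Dolbeault formal metrics on toric manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a smooth complete toric variety of any dimension, projective or not, carries a geometrically Dolbeault formal Hermitian metric exactly when it is a product of complex projective spaces. No invariance or curvature condition is imposed on the metric. The obstruction is a product formula for Duistermaat--Heckman integrals. We also exclude such metrics on the blow-up of a compact K\"ahler manifold when the centre has codimension at least three, or contains the source of a circle action preserving it.
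\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

A Hermitian metric on a compact complex manifold $X$ is \emph{geometrically Dolbeault formal} when its $\dbar$-harmonic forms make up a subalgebra of the algebra of all forms. The notion is due to Tomassini and Torelli \cite{TT}. It is the complex analogue of Kotschick's geometric formality \cite{Kot}, with which it coincides for K\"ahler metrics, and it implies Dolbeault formality in the sense of Neisendorfer and Taylor \cite{NT}. Hermitian symmetric spaces of compact type are the basic examples.

Which manifolds carry such a metric? Sferruzza and Tomassini \cite{ST} obtained bounds on their Hodge numbers, and asked whether a blow-up can be geometrically formal in any of the Hermitian senses \cite[Question~1]{ST}. Sferruzza \cite{Sf} solved the classification problem in complex dimension two. In higher dimension, much more is known about the related notions for which harmonic forms are closed and stable under conjugation. Huybrechts \cite{Huy} showed that a formal K\"ahler metric forces the K\"ahler cone to be a whole component of the cone $\{\int_Xa^n>0\}$, and Bott--Chern and ABC-geometric formality are treated in all dimensions in \cite{BC26}. A Dolbeault harmonic form need not be closed, and its conjugate need not be harmonic. Positivity arguments of that kind are therefore not available for the Dolbeault notion.

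In this paper we solve the classification problem for toric manifolds of every dimension.

\subsection*{Toric manifolds}
By a \emph{toric manifold} we mean a smooth complete toric variety over $\C$. It need not be K\"ahler.

\begin{introthm}[Theorem \ref{thm:toric}]\label{intro:toric}
For a toric manifold $X$, the following are equivalent:
\begin{enumerate}
\item $X$ admits a geometrically Dolbeault formal Hermitian metric,
\item $X$ is biholomorphic to a product $\CP^{k_1}\times\dots\times\CP^{k_r}$.
\end{enumerate}
\end{introthm}

The metric in (1) is not assumed to be invariant under the torus. For surfaces, Theorem~\ref{intro:toric} is contained in \cite{Sf}. For K\"ahler metrics, it follows from Huybrechts' theorem and toric Mori theory \cite{FS}. The general statement cannot be read from the cohomology algebra and the Chern classes. Indeed, all the bundles $\mathbb{P}(\mathcal O(d_1)\oplus\dots\oplus\mathcal O(d_n))\to\CP^1$ with $\sum d_j=0$ are toric and deformation equivalent to $\CP^1\times\CP^{n-1}$.

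\subsection*{A product formula}
Let $X$ have dimension $n$ and a geometrically Dolbeault formal metric. Every harmonic $(1,1)$-form on $X$ has constant rank. We call \emph{frame} a family $\sigma_1,\dots,\sigma_r$ of nonzero harmonic $(1,1)$-forms whose ranks $k_i$ satisfy
\[
k_1+\dots+k_r=n,\qquad \sigma_1^{k_1}\wedge\dots\wedge\sigma_r^{k_r}\neq0 .
\]
When $X$ is K\"ahler, a K\"ahler class and any other real $(1,1)$-class always lie in the span of a frame (Proposition~\ref{prop:pencil}). We write $\av$ for the mean value of a function with respect to the volume form of the metric.

\begin{introthm}[Theorem \ref{thm:product}]\label{intro:product}
Let $\sigma_1,\dots,\sigma_r$ be a frame, $V$ a holomorphic vector field, and $f_i$ smooth functions with $\dbar f_i=\iota_V\sigma_i$. Then, for all integers $m_i\geq0$,
\[
\av\bigl(f_1^{m_1}\cdots f_r^{m_r}\bigr)=\av(f_1^{m_1})\cdots\av(f_r^{m_r}).
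\]
\end{introthm}

Thus the potentials have the moments of independent random variables, as they would on a product manifold. For a form with $\sigma^2=0$, the fact that $f\sigma$ is $\dbar$-closed was used by Sferruzza to exclude Hirzebruch surfaces \cite[\S8.2.1]{Sf}. The first step of our proof extends that observation to all ranks and all powers of $f$.

For a torus action, Theorem~\ref{intro:product} splits the Duistermaat--Heckman integral into functions of one variable. On a toric manifold, localization then makes the set of fixed points a Cartesian product. By varying the frame we show that the frame is a basis of $H^{1,1}_{\dbar}(X)$, and this is enough to recover the fan.

\subsection*{Blow-ups}
The \emph{source} of a holomorphic circle action with fixed points on a compact K\"ahler manifold is the unique fixed component whose normal weights are all positive.

\begin{introthm}[Theorem \ref{thm:blowup}]\label{intro:blowup}
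Let $Y$ be a compact K\"ahler manifold and $Z\subset Y$ a connected closed complex submanifold of codimension $c\geq2$. The blow-up $Bl_ZY$ has no geometrically Dolbeault formal Hermitian metric in either of the following cases:
\begin{enumerate}
\item $c\geq3$,
\item $Z$ is invariant under a holomorphic circle action on $Y$ and contains its source.
\end{enumerate}
\end{introthm}

Dolbeault formal metrics had been excluded on blow-ups of complex tori \cite[Theorem~4]{ST} and of surfaces \cite{Sf}. For formal K\"ahler metrics and ABC-formal metrics on blow-ups, see \cite{Huy,ST} and \cite{BC26}, respectively. Theorem~\ref{intro:blowup} answers the Dolbeault case of \cite[Question~1]{ST} only in part. It does not cover non-K\"ahler $Y$, or centres of codimension two which fail (2).

Sections \ref{sec:notation} and \ref{sec:prelim} contain conventions and standard facts. Frames are constructed in Section~\ref{sec:frames}, and the product formula is proved in Section~\ref{sec:product}. Sections \ref{sec:toric} and \ref{sec:blowup} deal with toric manifolds and blow-ups.

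\section{Notation}\label{sec:notation}

Throughout, $X$ is a compact connected complex manifold of dimension $n$. A Hermitian metric $g$ has fundamental form $\omega$ and volume form $dV=\omega^n/n!$, and
\[
\av(f):=\frac{\int_Xf\,dV}{\int_XdV}.
\]
The pointwise Hermitian product $\langle\cdot,\cdot\rangle$ on forms is linear in the first variable. The antilinear Hodge operator is defined by $\alpha\wedge\ast\beta=\langle\alpha,\beta\rangle\,dV$. We denote by $\calh^{p,q}$ the space of Dolbeault harmonic $(p,q)$-forms, so that
\[
\calh^{p,q}\cong H^{p,q}_{\dbar}(X),\qquad \ast\calh^{p,q}=\calh^{n-p,n-q},\qquad \calh^{n,n}=\C\,dV.
\]

Let $V$ be a holomorphic vector field, regarded as a section of $T^{1,0}X$. Then $\dbar\iota_V+\iota_V\dbar=0$. A \emph{potential} of a $\dbar$-closed $(1,1)$-form $\sigma$ is a smooth complex function $f$ with $\dbar f=\iota_V\sigma$. If it exists, it is unique up to an additive constant.

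Let a compact torus $K$ with Lie algebra $\frk$ act holomorphically on $X$. We use the same letter for $\xi\in\frk$ and for the real vector field it generates. Weights are elements $w\in\frk^*$, with $\xi$ acting as $iw(\xi)$. We call the action \emph{Hamiltonian} if every $a\in H^{1,1}_{\dbar}(X)$ has an invariant $d$-closed representative $\theta_a$ with a moment map
\[
\mu_a\colon X\to\frk^*\otimes\C,\qquad d\mu_a^\xi=\iota_\xi\theta_a,
\]
where $\mu_a^\xi$ is the value of $\mu_a$ on $\xi$. We then choose $\theta_a$ and $\mu_a$ linearly in $a$, and set
\[
I_\xi(a):=\int_Xe^{\mu_a^\xi}\,\frac{\theta_a^n}{n!}.
\]
Taking $(0,1)$-parts shows that $\mu_a^\xi$ is a potential of $\theta_a$ for $V=\xi^{1,0}$.

If $X$ is K\"ahler and $K$ has a fixed point, the action is Hamiltonian by Frankel's theorem \cite{Fra}, because K\"ahler classes span $H^{1,1}$. In that case we take $\theta_a$ and $\mu_a$ real when $a$ is real.

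\section{Preliminaries}\label{sec:prelim}

We begin with the basic consequence of geometric formality.

\begin{lemma}[{\cite{Kot}, \cite[Proposition 5]{ST}}]\label{lem:constant}
If $g$ is geometrically Dolbeault formal, then $\langle\alpha,\beta\rangle$ is constant for all $\alpha,\beta\in\calh^{p,q}$. In particular, a harmonic form which vanishes at one point is zero.
\end{lemma}
\begin{proof}
The form $\alpha\wedge\ast\beta$ belongs to $\calh^{n,n}=\C\,dV$.
\end{proof}

The next lemma allows us to compute $I_\xi$ with representatives which are neither invariant nor closed.

\begin{lemma}\label{lem:invariance}
Let $\sigma$ be a $\dbar$-closed $(1,1)$-form with potential $f$, and let $\zeta$ be a $(1,0)$-form. Then $f':=f-\iota_V\zeta$ is a potential of $\sigma':=\sigma+\dbar\zeta$, and
\[
\int_Xe^{f'}(\sigma')^n=\int_Xe^f\sigma^n .
\]
\end{lemma}
\begin{proof}
The operator $D:=\dbar-\iota_V$ is an odd derivation with $D^2=0$. That $f$ is a potential means $D(\sigma+f)=0$. Since $\sigma'+f'=\sigma+f+D\zeta$, the first claim follows. Moreover,
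\[
\frac{d}{du}\exp(\sigma+f+uD\zeta)=D\bigl(\zeta\wedge\exp(\sigma+f+uD\zeta)\bigr).
\]
The $(n,n)$-component of a $D$-exact form is $\dbar$-exact, so its integral vanishes.
\end{proof}

We use the localization formula \cite{DH,BV,AB} in the following form. For a Hamiltonian action and $\xi\in\frk$,
\begin{equation}\label{eq:localization}
I_\xi(a)=\sum_FQ_F(a)\,e^{\mu_a^\xi(F)} .
\end{equation}
Here $F$ runs over the components of the zero set of $\xi$, the function $\mu_a^\xi$ is constant on each $F$, and $Q_F$ is a polynomial on $H^{1,1}_{\dbar}(X)$. If $F$ is a point, $Q_F$ is a nonzero constant.

An \emph{exponential polynomial} on $\C^r$ is a finite sum $\sum_{\nu\in S}Q_\nu(s)e^{\nu\cdot s}$, where $S\subset\C^r$ and the $Q_\nu$ are nonzero polynomials. The set of exponents $S$ and the coefficients $Q_\nu$ are determined by the function.

\begin{lemma}\label{lem:exponential}
Suppose that a nonzero exponential polynomial $I(s)=\sum_{\nu\in S}Q_\nu(s)e^{\nu\cdot s}$ is a product $I_1(s_1)\cdots I_r(s_r)$ of functions of one variable. Then each factor is an exponential polynomial $I_i(t)=\sum_{\lambda\in S_i}Q_{i,\lambda}(t)e^{\lambda t}$, and
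\[
S=S_1\times\dots\times S_r,\qquad Q_\nu(s)=\prod_iQ_{i,\nu_i}(s_i).
\]
\end{lemma}
\begin{proof}
Choose a point where $I\neq0$ and freeze all the variables but $s_i$ there. This exhibits $I_i$ as an exponential polynomial. Now expand the product and compare the two expressions for $I$.
\end{proof}

\section{Dolbeault harmonic $(1,1)$-forms}\label{sec:frames}

In this section and the next, $g$ is geometrically Dolbeault formal. Fix a point $x\in X$ and a basis $\varphi^1,\dots,\varphi^n$ of $(1,0)$-forms at $x$ with $\omega_x=i\sum_j\varphi^j\wedge\overline{\varphi^j}$. To $\sigma\in\calh^{1,1}$ we associate the matrix $A$ defined by
\[
\sigma_x=i\sum_{j,l}A_{jl}\,\varphi^j\wedge\overline{\varphi^l}.
\]
By Lemma~\ref{lem:constant}, this identifies $\calh^{1,1}\cong H^{1,1}_{\dbar}(X)$ with a complex linear subspace $\calj$ of the $n\times n$ matrices.

The powers of $\sigma$ are harmonic. So if $A$ has rank $k$, then $\sigma^k$ vanishes nowhere and $\sigma^{k+1}=0$ on all of $X$. For the same reason,
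\begin{equation}\label{eq:det}
\sigma^n=n!\,\det A\;dV
\end{equation}
holds everywhere. Thus $A$ is invertible if and only if $[\sigma]^n\neq0$.

For formal K\"ahler metrics, the spectral decomposition of harmonic $(1,1)$-forms is due to Nagy \cite{Nag}. In our setting $\calj$ need not contain the identity or be stable under the adjoint $A\mapsto A^*$. The following lemma takes the place of these properties.

\begin{lemma}\label{lem:jordan}
Assume that $\calj$ contains an invertible matrix.
\begin{enumerate}
\item For every invertible $A\in\calj$, the space $A^{-1}\calj$ contains every polynomial in each of its elements.
\item There is a unitary matrix $U\in\calj$, and $U^{-1}\calj$ is stable under the adjoint.
\item If $A\in\calj$ is invertible and $T\in A^{-1}\calj$ is diagonalizable, with spectral projections $P_1,\dots,P_r$, then $AP_1,\dots,AP_r$ is a frame.
\end{enumerate}
\end{lemma}
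\begin{proof}
Let $\sigma,\tau\in\calh^{1,1}$ have matrices $A,B$, with $A$ invertible. The identities
\[
\tau\wedge\frac{\sigma^{n-1}}{(n-1)!}=\det A\,\tr(BA^{-1})\,dV,\qquad \langle\tau,\sigma\rangle=\tr(BA^*)
\]
are valid at $x$ for arbitrary $(1,1)$-forms. They show that the harmonic form $\ast\sigma^{n-1}/(n-1)!$ has matrix $\overline{\det A}\,(A^{-1})^*$. Hence the involution
\[
A\longmapsto A^\dagger:=(A^{-1})^*
\]
preserves the set of invertible elements of $\calj$.

Differentiating $(A+tB)^\dagger$ in the real variable $t$ at $t=0$ gives $A^\dagger B^*A^\dagger\in\calj$. Replace $A$ by $A^\dagger$. Since invertible matrices are dense in $\calj$, we obtain
\begin{equation}\label{eq:triple}
AB^*A\in\calj\qquad\text{for all }A,B\in\calj .
\end{equation}

(1) By \eqref{eq:triple}, $BA^{-1}B=B(A^\dagger)^*B\in\calj$. So $A^{-1}\calj$ contains the identity and is closed under squares. By polarization it is closed under $(S,T)\mapsto ST+TS$, and hence it contains all powers of its elements.

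(2) The map $A\mapsto\frac12(A+A^\dagger)$ keeps the unitary factor in the polar decomposition of $A$ and replaces each singular value $t$ by $\frac12(t+t^{-1})$. Its iterates stay in $\calj$ and converge to that unitary factor $U$. For $B\in\calj$ we have $(U^{-1}B)^*=U^{-1}(UB^*U)$, which lies in $U^{-1}\calj$ by \eqref{eq:triple}.

(3) The $P_i$ are polynomials in $T$, so $AP_i$ is the matrix of a harmonic form $\sigma_i$. The ranks $k_i$ add up to $n$. Since $\sigma_i^{k_i+1}=0$, the form $(\sum_i\sigma_i)^n$ is a multiple of $\sigma_1^{k_1}\wedge\dots\wedge\sigma_r^{k_r}$. It is nonzero by \eqref{eq:det}.
\end{proof}

On a K\"ahler manifold, Dolbeault cohomology has a real structure, although $\calh^{1,1}$ need not be stable under conjugation. The Hodge--Riemann relations provide frames adapted to it.

\begin{prop}\label{prop:pencil}
Assume that the manifold $X$ is K\"ahler. Let $a$ be a K\"ahler class and $b$ a real $(1,1)$-class. Then there are a frame with real classes $a_1,\dots,a_r$ and real numbers $t_i$ such that
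\[
a=\sum_ia_i,\qquad b=\sum_it_ia_i .
\]
\end{prop}
\begin{proof}
Let $A\in\calj$ be the matrix of $a$, which is invertible. Let $\calr\subset A^{-1}\calj$ be the real subspace corresponding to the real classes, so that $A^{-1}\calj=\calr\oplus i\calr$. If $T\in\calr$ corresponds to the class $e$, then \eqref{eq:det} gives
\begin{equation}\label{eq:volume}
\det(1+tT)=\frac{\int_X(a+te)^n}{\int_Xa^n}.
\end{equation}
Hence $\tr T^m$ is real for all $T\in\calr$ and all $m$. By polarization, $\tr(ST)$ and $\tr(ST^2)$ are real for $S,T\in\calr$.

If $\tr T=0$, the class $e$ is primitive, and the coefficient of $t^2$ in \eqref{eq:volume} gives
\[
\tr T^2=-n(n-1)\frac{\int_Xe^2a^{n-2}}{\int_Xa^n}.
\]
By the Hodge--Riemann relations this is positive for $T\neq0$. The identity is orthogonal to the traceless matrices, so the form $\tr(ST)$ is positive definite on $\calr$.

For $T\in\calr$, Lemma~\ref{lem:jordan} lets us write $T^2=S_1+iS_2$ with $S_1,S_2\in\calr$. Since $\tr(S_2T^2)$ is real, $\tr S_2^2=0$ and $S_2=0$. Thus $\calr$ is closed under squares, and it contains the commutative real algebra $\R[T]$.

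This algebra has no nonzero nilpotent element $N$, as we would have $\tr N^2=0$. So it is a product of copies of $\R$ and $\C$. A factor $\C$ would contain an element whose square is minus a nonzero idempotent, and that square has negative trace. Therefore $T=\sum_it_iP_i$, with $t_i\in\R$ and spectral projections $P_i\in\calr$. Apply this to the element $T$ corresponding to $b$, and use Lemma~\ref{lem:jordan}(3).
\end{proof}

\section{The product formula}\label{sec:product}

\begin{thm}\label{thm:product}
Let $\sigma_1,\dots,\sigma_r$ be a frame with ranks $k_i$, and let $f_i$ be a potential of $\sigma_i$ for a holomorphic vector field $V$. Then, for all integers $m_i\geq0$,
\begin{equation}\label{eq:moments}
\av\bigl(f_1^{m_1}\cdots f_r^{m_r}\bigr)=\av(f_1^{m_1})\cdots\av(f_r^{m_r}).
\end{equation}
\end{thm}
\begin{proof}
Let $\sigma$ be one of the $\sigma_i$, with rank $k$ and potential $f$. For $m\geq1$,
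\[
\dbar(f^m\sigma^k)=mf^{m-1}\,\iota_V\sigma\wedge\sigma^k=\frac{m}{k+1}\,f^{m-1}\,\iota_V(\sigma^{k+1})=0 .
\]
We compute the harmonic projection of this form. For $\beta\in\calh^{k,k}$, the function $\langle\sigma^k,\beta\rangle$ is constant by Lemma~\ref{lem:constant}. Hence
\[
\int_X\langle f^m\sigma^k,\beta\rangle\,dV=\av(f^m)\int_X\langle\sigma^k,\beta\rangle\,dV .
\]
Since $\sigma^k$ is harmonic, it follows that
\[
[f^m\sigma^k]=\av(f^m)\,[\sigma^k]\qquad\text{in }H^{k,k}_{\dbar}(X).
\]
Multiplying these identities for $i=1,\dots,r$ and integrating gives
\[
\int_X\prod_if_i^{m_i}\;\sigma_1^{k_1}\wedge\dots\wedge\sigma_r^{k_r}
=\prod_i\av(f_i^{m_i})\int_X\sigma_1^{k_1}\wedge\dots\wedge\sigma_r^{k_r}.
\]
The form $\sigma_1^{k_1}\wedge\dots\wedge\sigma_r^{k_r}$ is a nonzero constant multiple of $dV$, and \eqref{eq:moments} follows.
\end{proof}

In the following consequences, the torus is not required to preserve $g$.

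\begin{cor}\label{cor:factor}
Let a compact torus act on $X$ in a Hamiltonian way, and let $\xi\in\frk$. If $a_1,\dots,a_r$ are the classes of a frame with ranks $k_i$, then
\[
I_\xi(s_1a_1+\dots+s_ra_r)=I_1(s_1)\cdots I_r(s_r),\qquad s\in\C^r,
\]
where $I_i$ is an entire function vanishing to order exactly $k_i$ at the origin.
\end{cor}
\begin{proof}
Write $\sigma_i=\theta_{a_i}+\dbar\zeta_i$, and put $V=\xi^{1,0}$ and $f_i=\mu_{a_i}^\xi-\iota_V\zeta_i$. By Lemma~\ref{lem:invariance},
\[
I_\xi\Bigl(\sum_is_ia_i\Bigr)=\int_Xe^{\sum s_if_i}\,\frac{(\sum s_i\sigma_i)^n}{n!}
=C\,s_1^{k_1}\cdots s_r^{k_r}\,\av\bigl(e^{\sum s_if_i}\bigr)
\]
for a constant $C\neq0$. Expanding the exponential and using \eqref{eq:moments}, the last mean value equals $\prod_i\av(e^{s_if_i})$.
\end{proof}

\begin{prop}\label{prop:fixed}
Let a compact torus act on $X$ in a Hamiltonian way, with finite fixed set $\mathcal F$. Assume that
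\begin{itemize}
\item[(a)] $a^n\neq0$ for some $a\in H^{1,1}_{\dbar}(X)$,
\item[(b)] for any two distinct $p,q\in\mathcal F$ there is a class $a$ with $\mu_a(p)\neq\mu_a(q)$,
\item[(c)] $\mu_a$ is constant on $\mathcal F$ only if $a=0$.
\end{itemize}
Then there is a frame, with ranks $k_i$, whose classes $a_1,\dots,a_r$ form a basis of $H^{1,1}_{\dbar}(X)$. Moreover, the sets $S_i:=\mu_{a_i}(\mathcal F)$ satisfy $|S_i|\geq k_i+1$, and
\begin{equation}\label{eq:bijection}
(\mu_{a_1},\dots,\mu_{a_r})\colon\mathcal F\longrightarrow S_1\times\dots\times S_r
\end{equation}
is a bijection.
\end{prop}
\begin{proof}
\noindent\textit{Step 1. Choice of the frame.} By (a) and Lemma~\ref{lem:jordan}, there is a unitary $U\in\calj$, and the Hermitian matrices in $U^{-1}\calj$ form a real subspace $\cale$ with $U^{-1}\calj=\cale\oplus i\cale$. For $T\in\cale$, write $\mu_T$ for the restriction to $\mathcal F$ of the moment map of the class with matrix $UT$.

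Let $r$ be the largest number of distinct eigenvalues of an element of $\cale$. On the open set where this number is attained, order the eigenvalues increasingly. The spectral projections $P_1(T),\dots,P_r(T)\in\cale$ are then continuous in $T$. By (b), the map $\mu_T$ is injective outside finitely many proper linear subspaces of $\cale$. Choose a nonempty open set $\Omega\subset\cale$ on which $T$ has $r$ eigenvalues and $\mu_T$ is injective.

For each $i$ and each pair $p,q\in\mathcal F$, the condition
\begin{equation}\label{eq:relation}
\mu_{P_i(T)}(p)=\mu_{P_i(T)}(q)
\end{equation}
is closed in $T\in\Omega$. After shrinking $\Omega$ finitely many times, each of these conditions holds either everywhere or nowhere on $\Omega$. Fix $T_0\in\Omega$ and set $P_i:=P_i(T_0)$. By Lemma~\ref{lem:jordan}, $UP_1,\dots,UP_r$ is a frame. Let $a_i$ be its classes.

\smallskip
\noindent\textit{Step 2. The fixed set is a product.} The map \eqref{eq:bijection} is injective, because $\mu_{T_0}$ is a linear combination of its components. Choose $\xi\in\frk$ generic, so that the zero set of $\xi$ is $\mathcal F$ and evaluation on $\xi$ is injective on every $S_i$. By \eqref{eq:localization},
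\[
I_\xi\Bigl(\sum_is_ia_i\Bigr)=\sum_{p\in\mathcal F}c_p\exp\Bigl(\sum_is_i\,\mu_{a_i}^\xi(p)\Bigr),\qquad c_p\neq0,
\]
and the exponents of distinct points are distinct. By Corollary~\ref{cor:factor} and Lemma~\ref{lem:exponential}, the set of exponents is the product of its projections. So \eqref{eq:bijection} is onto. The same lemma gives
\[
I_i(t)=\sum_{\lambda\in S_i}c_{i,\lambda}\,e^{t\lambda(\xi)}
\]
with nonzero constants $c_{i,\lambda}$. Since $I_i$ vanishes to order $k_i$ at the origin, $\sum_\lambda c_{i,\lambda}\lambda(\xi)^m=0$ for $0\leq m<k_i$. By Vandermonde's determinant, this forces $|S_i|\geq k_i+1$.

\smallskip
\noindent\textit{Step 3. The frame is a basis.} Use \eqref{eq:bijection} as coordinates on $\mathcal F$, and let
\[
\cale_i:=\{T\in\cale:\ \mu_T\text{ depends only on the $i$-th coordinate}\}.
\]
The sum of the subspaces $\cale_i$ is direct. Indeed, suppose that $\sum_iT_i=0$ with $T_i\in\cale_i$. Varying only the $i$-th coordinate in $\sum_j\mu_{T_j}=0$ shows that $\mu_{T_i}$ is constant. Then $T_i=0$ by (c).

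Since \eqref{eq:relation} does not depend on $T\in\Omega$, we have $P_i(T)\in\cale_i$ for all $T\in\Omega$. Both $\sum_iP_i(T)$ and $\sum_iP_i$ are the identity matrix, so $P_i(T)=P_i$. Hence the open set $\Omega$ lies in the span of the $P_i$, and they form a basis of $\cale$.
\end{proof}

\section{Geometrically Dolbeault formal toric manifolds: a classification}\label{sec:toric}

Let $X$ be a toric manifold of dimension $n$, with compact torus $K$, weight lattice $M\subset\frk^*$, fan $\Delta$ and fixed set $\mathcal F$. We recall the following standard facts \cite{Dan,Ful}.
\begin{enumerate}
\item[(T1)] One has $H^{p,q}_{\dbar}(X)=0$ for $p\neq q$. The algebra $H^{\bullet,\bullet}_{\dbar}(X)\cong H^\bullet(X;\C)$ has dimension $|\mathcal F|$ and is generated by the classes of the invariant divisors. The invariant curves span $H_2(X;\C)$.
\item[(T2)] The $n$ tangent weights at $p\in\mathcal F$ form a basis of $M$. Up to a global sign, the dual bases generate the maximal cones of $\Delta$.
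\item[(T3)] Each weight $w$ at $p$ is tangent to an invariant curve $C\cong\CP^1$ joining $p$ to another fixed point $q$, and distinct weights lead to distinct points. The weights at $q$ are $-w$ and, for each of the other weights $w'$ at $p$, one element of $w'+\mathbb Zw$.
\end{enumerate}

The action of $K$ is Hamiltonian, as one sees from the curvature forms of invariant metrics on the line bundles of invariant divisors. Integrating $d\mu_a^\xi=\iota_\xi\theta_a$ along a meridian of the curve $C$ in (T3) gives
\begin{equation}\label{eq:edge}
\mu_a(p)-\mu_a(q)=\frac{a\cdot C}{2\pi}\,w .
\end{equation}
Any two fixed points are joined by a chain of invariant curves. So the differences of the values of $\mu_a$ on $\mathcal F$ do not depend on the choice of $\theta_a$.

\begin{lemma}\label{lem:toric-hyp}
A toric manifold satisfies conditions (a), (b) and (c) of Proposition~\ref{prop:fixed}.
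\end{lemma}
\begin{proof}
By (T1), some product of $n$ classes of type $(1,1)$ is nonzero, and (a) follows by polarization.

For $p\neq q$, some ray of the cone of $p$ does not belong to the cone of $q$. The corresponding divisor $D$ contains $p$ and not $q$. The weight of $\mathcal O(D)$ is therefore nonzero at $p$ and zero at $q$. Up to a common nonzero factor and an additive constant, these weights are the values of the moment map of $[D]$. This proves (b).

If $\mu_a$ is constant on $\mathcal F$, then $a$ vanishes on all invariant curves by \eqref{eq:edge}. So (c) follows from (T1).
\end{proof}

\begin{thm}\label{thm:toric}
A toric manifold admits a geometrically Dolbeault formal Hermitian metric if and only if it is biholomorphic to a product of complex projective spaces.
\end{thm}
\begin{proof}
For a product of Fubini--Study metrics, the harmonic forms are the polynomials in the K\"ahler forms of the factors. Such a metric is geometrically Dolbeault formal.

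Conversely, let $X$ be a toric manifold with a geometrically Dolbeault formal metric. By Lemma~\ref{lem:toric-hyp}, we may take $a_i$, $k_i$ and $S_i$ as in Proposition~\ref{prop:fixed}. We identify $\mathcal F$ with $S_1\times\dots\times S_r$ and write $p=(p_1,\dots,p_r)$.

\smallskip
\noindent\textit{Step 1. Counting fixed points.} The classes $a_i$ generate the cohomology algebra, and $a_i^{k_i+1}=0$. By (T1),
\[
\prod_i|S_i|=|\mathcal F|=\dim H^{\bullet,\bullet}_{\dbar}(X)\leq\prod_i(k_i+1).
\]
Since $|S_i|\geq k_i+1$, we get $|S_i|=k_i+1$ for every $i$.

\smallskip
\noindent\textit{Step 2. The lattice splits.} Let $W_i\subset\frk^*\otimes\C$ be the complex span of the differences of elements of $S_i$. Then $\dim W_i\leq k_i$. Let $w$ be a weight at $p$, tangent to the curve $C$ from $p$ to $q$. Equation \eqref{eq:edge} reads
\[
p_i-q_i=\frac{a_i\cdot C}{2\pi}\,w,\qquad i=1,\dots,r.
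\]
Thus $w\in W_i$ whenever $p_i\neq q_i$, and this happens for at least one $i$.

The weights at $p$ span an $n$-dimensional space, and $\sum k_i=n$. Hence
\[
\frk^*\otimes\C=W_1\oplus\dots\oplus W_r,\qquad\dim W_i=k_i .
\]
Each weight $w$ therefore lies in exactly one $W_i$, and the endpoints of its curve differ only in the $i$-th coordinate. Let $B_i(p)$ be the set of weights at $p$ which lie in $W_i$. By (T2), it is a basis of $M_i:=M\cap W_i$, and $M=M_1\oplus\dots\oplus M_r$.

\smallskip
\noindent\textit{Step 3. The fan splits.} The $k_j$ weights in $B_j(p)$ lead to $k_j$ distinct fixed points, each differing from $p$ only in the $j$-th coordinate. By Step 1 there are no other such points. So any two fixed points $p,q$ which differ only in the $j$-th coordinate are joined by an invariant curve with weight $w\in M_j$.

Let $i\neq j$ and $w'\in B_i(p)$. By (T3), $w'+mw$ is a weight at $q$ for some $m\in\mathbb Z$. It must lie in a single summand of $M$, so $m=0$. Thus $B_i(p)=B_i(q)$. Changing one coordinate at a time, we see that $B_i(p)$ depends only on $p_i$.

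By (T2), the maximal cones of $\Delta$ are then all the products $\tau_1(p_1)\times\dots\times\tau_r(p_r)$, where $\tau_i(p_i)$ is a cone in $\operatorname{Hom}(M_i,\R)$. The cones of $\Delta$ contained in $\operatorname{Hom}(M_i,\R)$ form a smooth complete fan $\Delta_i$ with $k_i+1$ maximal cones, and $\Delta=\Delta_1\times\dots\times\Delta_r$.

The toric manifold $X_i$ of $\Delta_i$ has dimension $k_i$ and total Betti number $k_i+1$. By (T1) its even Betti numbers are all positive, so $b_2(X_i)=1$. A smooth complete fan in $\R^{k_i}$ with $k_i+1$ rays is the fan of $\CP^{k_i}$. Hence $X\cong\CP^{k_1}\times\dots\times\CP^{k_r}$.
\end{proof}

A Hermitian metric is \emph{ABC-geometrically formal} \cite{MS} if its Bott--Chern and Aeppli harmonic forms together span a subalgebra stable under $\partial$ and $\dbar$.

\begin{cor}
For a toric manifold $X$, the following are equivalent:
\begin{enumerate}
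\item $X$ has a geometrically Dolbeault formal metric,
\item $X$ has an ABC-geometrically formal metric,
\item $X$ has a geometrically formal K\"ahler metric,
\item $X$ is homogeneous.
\end{enumerate}
\end{cor}
\begin{proof}
Toric manifolds are Moishezon, so they satisfy the $\partial\dbar$-lemma \cite{DGMS}. Then (2) implies (1) by \cite[Lemma~1]{ST}. Theorem~\ref{thm:toric} shows that (1) implies (3) and (4), and (3) implies (2) by the K\"ahler identities. Finally, on a homogeneous toric manifold every effective divisor is nef. Such a manifold is projective, hence a product of projective spaces \cite{FS}, so (4) implies (1).
\end{proof}

\section{Blow-ups of K\"ahler manifolds}\label{sec:blowup}

We first recall the leading term of the Duistermaat--Heckman integral. Let a circle with generator $\xi$ act holomorphically, with fixed points, on a compact K\"ahler $n$-fold. Let $\theta$ be an invariant K\"ahler form and $dh=\iota_\xi\theta$. Then $h$ is a Morse--Bott function with even indices \cite{Fra}. Its local maxima thus form a single component, which is the source $F$. If $F$ has dimension $d$ and normal weights $u_1,\dots,u_{n-d}>0$, Laplace's method gives
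\begin{equation}\label{eq:laplace}
\int e^{th}\,\frac{(t\theta)^n}{n!}\;\sim\;\frac{(2\pi)^{n-d}}{u_1\cdots u_{n-d}}\left(\int_F\frac{\theta^d}{d!}\right)t^d\,e^{t\,h(F)},\qquad t\to+\infty .
\end{equation}
Adding a constant to $h$ changes only the exponential factor.

\begin{thm}\label{thm:blowup}
Let $Y$ be a compact K\"ahler manifold and $Z\subset Y$ a connected closed complex submanifold of codimension $c\geq2$. Suppose that $c\geq3$, or that $Z$ is invariant under a holomorphic circle action on $Y$ and contains its source. Then $X=Bl_ZY$ admits no geometrically Dolbeault formal Hermitian metric.
\end{thm}
\begin{proof}
Assume that such a metric exists. Let $\pi\colon X\to Y$ be the blow-down map, $E$ the exceptional divisor and $\kappa$ a K\"ahler class on $Y$. Choose $\varepsilon_0>0$ such that
\[
\kappa_\varepsilon:=\pi^*\kappa-\varepsilon[E]
\]
is K\"ahler for $0<\varepsilon\leq\varepsilon_0$. Apply Proposition~\ref{prop:pencil} to $\kappa_{\varepsilon_0}$ and $[E]$. We obtain a frame with real classes $a_i$ and real affine functions $s_i$, with $s_i(\varepsilon_0)=1$, such that
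\[
\kappa_\varepsilon=\sum_is_i(\varepsilon)\,a_i,\qquad
\int_X\kappa_\varepsilon^n=\prod_is_i(\varepsilon)^{k_i}\int_X\kappa_{\varepsilon_0}^n .
\]
The left-hand side of the second identity is positive on $[0,\varepsilon_0]$. Hence
\begin{equation}\label{eq:positive}
s_i(\varepsilon)>0\qquad\text{for }0\leq\varepsilon\leq\varepsilon_0 .
\end{equation}

\smallskip
\noindent\textit{The case $c\geq3$.} For $1\leq j<c$ we have $[E]^j\,\pi^*\kappa^{n-j}=0$, because $n-j>\dim Z$. Writing $s_i(\varepsilon)=s_i(0)(1-\varepsilon b_i)$ with $b_i\in\R$, we get
\[
\prod_i(1-\varepsilon b_i)^{k_i}=1+O(\varepsilon^3).
\]
Taking logarithms gives $\sum_ik_ib_i^2=0$. So all $b_i$ vanish and $[E]=0$, which is absurd.

\smallskip
\noindent\textit{The case $c=2$.} The circle action lifts to $X$. We describe the source of the lift. Let $F\subset Z$ be the source in $Y$, and $d$ its dimension. Let $u$ be the product of the weights of the normal bundle of $F$ in $Z$, and let $0<w_1\leq w_2$ be the weights of $N_{Z/Y}|_F$. Let $F'\subset E$ be the projectivization of the subbundle of weight $w_1$. It is a fixed component with positive normal weights, so it is the source in $X$. There are two possibilities:
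\begin{itemize}
\item if $w_1=w_2$, then $\dim F'=d+1$;
\item if $w_1<w_2$, then $\pi$ maps $F'$ isomorphically onto $F$, and the product of the normal weights of $F'$ is $u\,w_1(w_2-w_1)$.
\end{itemize}

By \eqref{eq:localization}, Corollary~\ref{cor:factor} and Lemma~\ref{lem:exponential}, we have $I_\xi(\sum s_ia_i)=\prod_iI_i(s_i)$, where each $I_i$ is a nonzero exponential polynomial. Its exponents are real, because the $a_i$ are real. So $I_i(t)\sim C_it^{m_i}e^{\lambda_it}$ as $t\to+\infty$, with $C_i\neq0$. By \eqref{eq:positive}, for every $\varepsilon\in[0,\varepsilon_0]$,
\begin{equation}\label{eq:asymptotic}
I_\xi(t\kappa_\varepsilon)\sim C(\varepsilon)\,t^m\,e^{t\sum\lambda_is_i(\varepsilon)},\qquad m:=\sum_im_i,\quad C(\varepsilon):=\prod_iC_i\,s_i(\varepsilon)^{m_i}.
\end{equation}
The exponent $m$ does not depend on $\varepsilon$, and $C$ is continuous at $\varepsilon=0$.

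We compare \eqref{eq:asymptotic} with \eqref{eq:laplace}. By Lemma~\ref{lem:invariance}, up to a factor $e^{t\cdot\mathrm{const}}$ we may compute $I_\xi(t\kappa_\varepsilon)$ with any representative of the class. For $\varepsilon>0$ we use an invariant K\"ahler form on $X$, and find $m=\dim F'$. For $\varepsilon=0$ we use the pull-back of an invariant K\"ahler form on $Y$ and integrate on $Y$, which gives $m=d$. Hence $w_1<w_2$, and
\[
C(0)=\frac{(2\pi)^{n-d}}{u\,w_1w_2}\int_F\frac{\kappa^d}{d!},\qquad
C(\varepsilon)=\frac{(2\pi)^{n-d}}{u\,w_1(w_2-w_1)}\int_{F'}\frac{\kappa_\varepsilon^d}{d!}\quad(\varepsilon>0).
\]
As $\varepsilon\to0$, the integral over $F'$ tends to the integral over $F$, which is positive. Continuity of $C$ then gives $w_2-w_1=w_2$, contradicting $w_1>0$.
\end{proof}

\begin{cor}
Let $Y=G/P$ be a rational homogeneous manifold. Let $Z\subset Y$ be a connected closed complex submanifold of codimension at least two, invariant under a maximal torus of $G$. Then $Bl_ZY$ is not geometrically Dolbeault formal.
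\end{cor}
\begin{proof}
By Borel's fixed point theorem, $Z$ contains a fixed point $p$ of the torus. The weights of $T_pY$ are positive roots for a suitable ordering. So $p$ is the source of a circle subgroup, and Theorem~\ref{thm:blowup} applies.
\end{proof}

\end{document}
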